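# Exact Adaptive QM/MM Dynamics with Optimal Quantum Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive QM/MM methods reassign atoms between a quantum mechanical (QM) and a molecular mechanical (MM) model as defects move. We construct such a method for Langevin dynamics that has no coupling error. Its trajectories have exactly the law of the time-discrete dynamics with full tight binding forces, for any number of atoms, any number of time steps and any motion of the defects. An atom enters the QM region with a probability at most proportional to a guaranteed *a posteriori* bound on its MM force error. The expected work per QM atom does not depend on the size of the system. We prove that no exact method relying on the same error bounds has a smaller expected QM region. In the worst case, even allowing a fixed error in total variation saves only a lower-order term.

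**keywords.** qm/mm coupling, molecular dynamics, moving defects, a posteriori error estimate, adaptive algorithm, instance optimality

## 1 Introduction

QM/MM methods reserve an expensive electronic structure model for the atoms that need it and describe the others by an interatomic potential [1, 8]. Many of their applications are dynamical: a vacancy migrates, a dislocation glides or a crack advances, and the QM region has to follow. Atoms then pass continually from one model to the other. Mixing the forces of the two models destroys the conservative structure, while mixing their energies creates spurious forces in the transition zone. A large literature is devoted to reducing these artefacts (see the reviews [1, 11]).

The mathematical theory has so far concerned equilibria. Chen and Ortner [5, 6] proved locality of the tight binding model and *a priori* error estimates. Chen, Liao, Wang, Wang and Zhang [4] introduced a reliable *a posteriori* error indicator and an adaptive algorithm, and further estimators, including two-sided ones, followed in [18, 19].

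The paper [4] asks how atoms should be assigned to the two models to balance accuracy and cost optimally. It names dynamics with moving defects, where the QM region must also be coarsened, as a potentially more important case, and leaves it open. We know of no long-time error bound or optimality result for that case. The static arguments do not carry over. There is no stable equilibrium about which to linearise, and trajectory errors can grow exponentially. Moreover, at positive temperature the MM model is in error at every atom, not only near the defects.

The purpose of this paper is to answer the question for thermostatted dynamics, with the tight binding model of [4] as the QM model. The starting point is that the Gaussian kick of a Langevin thermostat can be realised as the error made in rounding the force to a random grid. To take a time step, it is then enough to know which grid cell contains the QM force. The MM force and its error bar usually decide this, and a QM calculation is needed only when the error bar meets a cell boundary. We prove the following.

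1. **Exactness** (Theorem 4.1). The resulting adaptive algorithm generates the full QM Langevin trajectory. No stability, convexity or ergodicity assumption is made.

2. **Cost** (Theorems 3.1 and 4.2). If the $i$-th component of the MM force on an atom has error bar $\eta_i$, the atom is treated quantum mechanically with probability
$$1-\prod_{i=1}^d\operatorname{erfc}\big(\tau\eta_i/\sqrt2\big)\le\sqrt{2/\pi}\;\tau\sum_{i=1}^d\eta_i,\qquad \tau\approx\Big(\frac{\Delta t}{2\gamma k_{\rm B}T}\Big)^{1/2}.$$
Here $\Delta t$ is the time step, $\gamma$ the friction and $T$ the temperature. The buffer around the atom is chosen by a guaranteed residual estimate, and its expected cost is independent of the system size.

3. **Optimality** (Theorems 5.1 and 5.2). On every instance and for every time horizon, the expected number of QM atoms is minimal, with constant one, among all exact methods that access the QM model through such error bars. Methods that are only required to be accurate in total variation obey the same bound in the worst case, up to a lower-order term.

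Several ingredients are borrowed. The random grid is Wilson's layered multishift coupler [20], known in information theory as layered dithered quantisation [13]. Refining a bound only until a discrete decision is settled is the idea behind the squeeze and series methods [10] and Ziv's strategy for correct rounding [21]. Absorbing force errors into sampling noise goes back to [3, 14], under assumptions on the statistics of those errors. The methods of [15, 16] use bounds to skip expensive evaluations. They preserve a target equilibrium measure but change the dynamics. Speculative sampling [9] preserves the law of a Gaussian chain, but evaluates the expensive model at every step, in parallel. To our knowledge, the exact QM/MM coupling and the matching lower bounds are new.

The results require a thermostat, and the time discretisation error of the reference simulation remains. The QM region contains a fraction of the thermally vibrating bulk as well as the defect cores. Section 5 makes precise the sense in which this cannot be avoided.

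**Outline.** Section 2 describes the model and two obstructions for conventional QM/MM schemes. Section 3 derives guaranteed force error bounds and introduces the random grid. Section 4 presents the adaptive algorithm with its exactness and cost. Section 5 proves the lower bounds, and Section 6 concludes.

**Notation.** We write $|\cdot|$ for Euclidean and Frobenius norms, $\|\cdot\|$ for operator and $\ell^2$ norms, and $\#A$ for cardinality. The total variation distance is $d_{\rm TV}(P,P')=\sup_A|P(A)-P'(A)|$. A *box* is a product of $d$ compact intervals, possibly degenerate. A standard normal variable exceeds $a$ with probability $\frac12\operatorname{erfc}(a/\sqrt2)$, and $\operatorname{erf}=1-\operatorname{erfc}$. Constants $C$ never depend on the number of atoms or of time steps. Computations are in exact arithmetic.

## 2 Model set up

### 2.1 The tight binding model and its forces

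Let $d\in\{2,3\}$, let $y=(y(1),\dots,y(N))\in\mathbb R^{dN}$ be the atomic positions, and put $r_{\ell k}=|y(\ell)-y(k)|$. As in [4], the Hamiltonian is the real symmetric matrix
$$H_{\ell\ell}=h_{\rm ons}\Big(\sum_{k\ne\ell}\varrho(r_{\ell k})\Big),\qquad H_{\ell k}=h_{\rm hop}(r_{\ell k})\quad(k\ne\ell).\tag{2.1}$$
The three functions are smooth, and $\varrho$ and $h_{\rm hop}$ vanish for $r\ge R_{\rm c}$. We take these two to be constant near $r=0$, so that $H$ is smooth on all of $\mathbb R^{dN}$.

Let $f(\varepsilon)=(1+e^{(\varepsilon-\mu)/k_{\rm B}T_{\rm e}})^{-1}$, with fixed chemical potential $\mu$ and electronic temperature $T_{\rm e}>0$. The energy is $E(y)=\operatorname{Tr}\big(Hf(H)\big)$. With $g(\varepsilon)=f(\varepsilon)+\varepsilon f'(\varepsilon)$, the force on atom $\ell$ has components
$$F_{\ell,i}(y)=-\sum_{k,m}g(H)_{km}\,(\partial_{\ell,i}H)_{km},\qquad\partial_{\ell,i}=\partial/\partial y(\ell)_i.\tag{2.2}$$
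Only indices with $r_{\ell k},r_{\ell m}<R_{\rm c}$ contribute. A classical pair repulsion may be added to all forces below without affecting the error bounds.

The function $g$ is holomorphic near the strip $|\operatorname{Im}z|\le b:=\pi k_{\rm B}T_{\rm e}/2$, and on this strip
$$|g(z)|\le g_*:=3+\frac{|\mu|}{2k_{\rm B}T_{\rm e}}.$$
Indeed, $w=(z-\mu)/k_{\rm B}T_{\rm e}$ satisfies $|1+e^w|^2\ge1+e^{2\operatorname{Re}w}$. This gives $|f|\le1$ and $k_{\rm B}T_{\rm e}|f'|\le(2\cosh\operatorname{Re}w)^{-1}$.

For estimates of the cost, but not for exactness, we use the non-accumulation condition
$$r_{km}\ge\mathfrak m>0\qquad(k\ne m).\tag{2.3}$$
No reference configuration is attached to the atoms, so they may change neighbours freely.

### 2.2 Langevin dynamics

Given $(y_0,p_0)$, the full QM simulation is the Markov chain
$$p_{n+1}=\lambda p_n+\theta F(y_n)+\sigma\xi_n,\qquad y_{n+1}=y_n+\Delta t\,p_{n+1}.\tag{2.4}$$
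The $\xi_n$ are independent standard Gaussian vectors in $\mathbb R^{dN}$, and $\theta,\sigma,\Delta t>0$. We set
$$\tau:=\theta/\sigma.$$
For unit masses, the choice
$$\lambda=e^{-\gamma\Delta t},\qquad\theta=\tfrac12(1+\lambda)\Delta t,\qquad\sigma^2=(1-\lambda^2)k_{\rm B}T$$
is the leapfrog form of the Bussi–Parrinello integrator [2]. Then $\tau^2\approx\Delta t/(2\gamma k_{\rm B}T)$ for small $\gamma\Delta t$. The Euler–Maruyama scheme for overdamped dynamics also has the form (2.4), with $\lambda=0$.

We denote by $P$ the law of the trajectory over $n_*$ steps. A pair $(n,\ell)$ with $0\le n<n_*$ is called an *atom-step*.

### 2.3 QM/MM coupling

A *conventional* adaptive scheme replaces $F(y_n)$ in (2.4) by a hybrid force $F^{\rm H}_n$ that is a function of the trajectory up to step $n$. This covers energy and force mixing, buffering, blending, and every deterministic rule for moving the QM region. Let $P^{\rm H}$ be the law of its trajectory. The following computation is standard for path measures (compare [17]).

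**Proposition 2.1.** *Let $S=\tau^2\sum_{n<n_*}|F(y_n)-F_n^{\rm H}|^2$. The relative entropy of $P^{\rm H}$ with respect to $P$ is $\frac12\mathbb E^{\rm H}S$, and*
$$d_{\rm TV}(P^{\rm H},P)\ge P^{\rm H}(S>s)-e^{-s/8}\qquad\forall\,s>0.$$

*Proof.* Put $a_n=\tau(F(y_n)-F_n^{\rm H})$. The two transition laws at step $n$ are Gaussians with relative entropy $|a_n|^2/2$, so the first claim follows from the chain rule.

Under $P^{\rm H}$, the density $Z=dP/dP^{\rm H}$ equals $\exp(\sum_na_n\cdot\xi_n-S/2)$. Successive Gaussian integrations give $\mathbb E^{\rm H}[Z^{1/2}e^{S/8}]=1$. Hence
$$1-d_{\rm TV}=\mathbb E^{\rm H}\min(1,Z)\le P^{\rm H}(S\le s)+\mathbb E^{\rm H}[Z^{1/2};S>s]\le P^{\rm H}(S\le s)+e^{-s/8}.\qquad\square$$

Take $s=12$. If $d_{\rm TV}\le1/4$, then with probability above $1/2$ at most $12(\tau\eta)^{-2}$ atom-steps have a force error of size $\eta$ or more. This allowance does not grow with $N$ or $n_*$. When the MM error is of size $\eta$ throughout the bulk, a conventional scheme must therefore use the QM model at almost all atom-steps of a large simulation.

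The difficulty is also visible in simple averages. Consider the energy-based scheme of [4, 6] on a perfect lattice $\Lambda$. Let $Du(\ell)=(u(\ell+\rho)-u(\ell))_{\rho\in\mathcal R}$ be a finite stencil. Let $V\in C^2$ be the buffered QM site potential, and assume lattice stability:
$$\sum_\ell\langle\delta^2V(0)Dv(\ell),Dv(\ell)\rangle\ge c_0\|Dv\|^2\qquad\text{for finitely supported }v.$$
The hybrid energy uses $V$ on $\Lambda^{\rm QM}=\Lambda\cap B_R$ and its second-order Taylor polynomial elsewhere. Displacements vanish outside a finite set of free sites containing $\Lambda\cap B_{3R}$.

Let $u$ be a random displacement, with $u$ and $\delta V(Du)$ integrable, whose mean hybrid force vanishes at the free sites. Every stationary state of the Langevin scheme with these moments has this property. Put
$$\bar u=\mathbb Eu,\qquad s(\ell)=\mathbb E\big[\delta V(Du(\ell))-\delta V(0)-\delta^2V(0)Du(\ell)\big].$$
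In an unstrained QM crystal at temperature $T$, the corresponding values are $D\bar u=0$ and a constant $s_*$. The matrix $\Sigma=\sum_\rho s_{*,\rho}\otimes\rho$ is the thermal stress per site.

**Proposition 2.2.** *If $\Sigma\ne0$, there is $c>0$, independent of $R\ge\max_{\mathcal R}|\rho|$ and of the set of free sites, such that*
$$e^2:=\frac1{\#\Lambda^{\rm QM}}\sum_{\ell\in\Lambda^{\rm QM}}\Big(|D\bar u(\ell)|^2+|s(\ell)-s_*|^2\Big)\ge c.$$

*Proof.* Let $N_{\rm QM}=\#\Lambda^{\rm QM}$. For $v$ supported on the free sites we have $\sum_\ell\langle\delta V(0),Dv(\ell)\rangle=0$. The mean force balance therefore reads
$$\sum_{\ell\in\Lambda}\langle\delta^2V(0)D\bar u(\ell),Dv(\ell)\rangle=-\sum_{\ell\in\Lambda^{\rm QM}}\langle s(\ell),Dv(\ell)\rangle.$$
Taking $v=\bar u$ gives $c_0\|D\bar u\|^2\le N_{\rm QM}\,e(|s_*|+e)$.

Next take $v(\ell)=\zeta(\ell/R)\Sigma\ell$, where $\zeta$ is a smooth cutoff equal to $1$ on $B_2$ and supported in $B_3$. Then $\langle s_*,Dv\rangle=|\Sigma|^2$ on $\Lambda^{\rm QM}$, and $\|Dv\|\le C|\Sigma|N_{\rm QM}^{1/2}$. Consequently
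$$|\Sigma|\le C\big(e+N_{\rm QM}^{-1/2}\|D\bar u\|\big)\le C\Big(e+\sqrt{e(|s_*|+e)}\Big),$$
which bounds $e$ from below. $\square$

Thus, in a material with thermal expansion, the QM region behaves as an Eshelby inclusion [12], and enlarging it does not give convergence. Refitting the MM stress would address this particular error. Proposition 2.1, in contrast, applies to every MM model.

## 3 A posteriori error estimates

In this section we enclose each QM force in a sequence of computable boxes. We then show that an enclosure suffices to perform the time step exactly.

### 3.1 Residual estimates

Fix an atom $\ell$ and a radius $r\ge2R_{\rm c}$. Let $J=\{k:r_{\ell k}\le r\}$, and write
$$H=\begin{pmatrix}H_J&W^{\rm T}\\W&H_{J^c}\end{pmatrix}.$$
Let $(\varepsilon_s,\psi_s)$ be real orthonormal eigenpairs of $H_J$. When $\psi_s$ is extended by zero, $W\psi_s$ is its residual in the eigenvalue problem for the whole system. For $k\in J$ define $\omega_k\ge0$ by
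$$\omega_k^2:=\sum_{s,s'}\frac{4\,\psi_s(k)\psi_{s'}(k)\,(W\psi_s\cdot W\psi_{s'})}{(\varepsilon_s-\varepsilon_{s'})^2+4b^2}=\frac2b\int_0^\infty e^{-2bt}\,\big|We^{-{\rm i}tH_J}e_k\big|^2\,dt.\tag{3.1}$$
The two expressions agree by expansion in the eigenvectors. The cluster force and its error indicator are
$$F^r_{\ell,i}:=-\sum_{k,m}g(H_J)_{km}(\partial_{\ell,i}H)_{km},\qquad\eta^r_{\ell,i}:=g_*\sum_{k,m}\omega_k\omega_m\,\big|(\partial_{\ell,i}H)_{km}\big|.\tag{3.2}$$
Both depend only on the atoms within distance $r+R_{\rm c}$ of $y(\ell)$. The indicator contains no unknown constant.

**Theorem 3.1.** *(i) For every configuration,*
$$|F_{\ell,i}-F^r_{\ell,i}|\le\eta^r_{\ell,i},$$
*and $\eta^r_{\ell,i}=0$ if $J$ contains all atoms.*

*(ii) Suppose the atoms within distance $r+R_{\rm c}$ of $y(\ell)$ satisfy (2.3). Then $\eta^r_{\ell,i}\le C_0e^{-\kappa r}$, and (3.2) can be evaluated at cost $Cr^{3d}$. The positive constants depend only on the model and on $\mathfrak m$.*

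*Proof.* (i) Let $G=(H-z)^{-1}$ and $G_J=(H_J-z)^{-1}$. The identities $(H-z)G=G(H-z)=I$ give
$$G_{JJ}=G_J-G_JW^{\rm T}G_{J^cJ},\qquad G_{J^cJ}=-G_{J^cJ^c}WG_J.$$
Since $G_J$ is complex symmetric, we obtain for $k,m\in J$
$$G_{km}-(G_J)_{km}=(WG_Je_k)^{\rm T}\,G_{J^cJ^c}\,(WG_Je_m).$$
Insert this into the Cauchy formulas for $g(H)$ and $g(H_J)$, on a rectangle with horizontal sides $\operatorname{Im}z=\pm b$. The integrand is $O(|z|^{-3})$, so the vertical sides contribute nothing in the limit of infinite width. On the horizontal sides $\|G\|\le1/b$, and the two sides give the same bound by complex conjugation. Thus
$$|g(H)_{km}-g(H_J)_{km}|\le\frac{g_*}{\pi b}\int_{\mathbb R}|WG_J(x+{\rm i}b)e_k|\,|WG_J(x+{\rm i}b)e_m|\,dx.$$
We have $G_J(x+{\rm i}b)={\rm i}\int_0^\infty e^{{\rm i}tx}e^{-bt}e^{-{\rm i}tH_J}dt$. Plancherel's theorem and (3.1) therefore give
$$\int_{\mathbb R}|WG_J(x+{\rm i}b)e_k|^2dx=\pi b\,\omega_k^2.$$
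By the Cauchy–Schwarz inequality, $|g(H)_{km}-g(H_J)_{km}|\le g_*\omega_k\omega_m$. Now (2.2) proves the bound. If $J^c$ is empty, all $\omega_k$ vanish.

(ii) Under (2.3), the absolute row and column sums of $H_J$ and $W$ are bounded, and so is $\sum_{k,m}|(\partial_{\ell,i}H)_{km}|$. Hence $\|H_J\|,\|W\|\le\Gamma$, where $\Gamma$ depends only on the model and $\mathfrak m$.

Let $D=\lfloor r/R_{\rm c}\rfloor-1\ge1$ and $r_{\ell k}<R_{\rm c}$. For $0\le a<D$, the vector $H_J^ae_k$ is supported on atoms within distance $(a+1)R_{\rm c}\le r-R_{\rm c}$ of $y(\ell)$. Therefore $WH_J^ae_k=0$. Taylor's formula yields
$$|We^{-{\rm i}tH_J}e_k|\le\Gamma\min\{1,(\Gamma t)^D/D!\}.$$
The right side is at most $\Gamma e^{-D}$ for $t\le D/(e^2\Gamma)$. Splitting the integral in (3.1) at this time gives
$$\omega_k^2\le\frac{\Gamma^2}{b^2}\Big(e^{-2D}+e^{-2bD/(e^2\Gamma)}\Big),$$
which proves the decay. Finally, $H_J$ and the nonzero part of $W$ have $O(r^d)$ rows and columns. So (3.1) and (3.2) cost $O(r^{3d})$. $\square$

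Resolvent identities of this kind underlie the *a priori* locality results of [5, 7]. Here the boundary term is computed from the cluster, and it bounds the error whatever the remaining atoms are doing.

### 3.2 A practical error indicator for the MM force

Any MM force with a valid error bar can be used below. We describe one that adapts the Taylor construction of [4, 6] to atoms that change their neighbours.

Let $\Lambda$ be the host lattice and $a_0$ its minimal spacing. Fix $r_0\ge2R_{\rm c}$ and $0<\delta_0\le a_0/3$, and put $\Lambda_0=\Lambda\cap B_{r_0+R_{\rm c}+\delta_0}$. Call atom $\ell$ *crystalline* if there are an orthogonal matrix $O$ and an injection $\iota:\Lambda_0\to\{1,\dots,N\}$ with $\iota(0)=\ell$ such that

- every atom within distance $r_0+R_{\rm c}$ of $y(\ell)$ belongs to $\iota(\Lambda_0)$;
- the displacements $u(\rho)=O^{\rm T}\big(y(\iota(\rho))-y(\ell)\big)-\rho$ satisfy $d_\ell:=\max_\rho|u(\rho)|\le\delta_0$.

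Any local matching routine of bounded cost may be used. An atom for which it finds no match is treated as non-crystalline.

Let $\varphi(u)$ be the force on the central atom of the isolated tight binding system $\{\rho+u(\rho)\}_{\rho\in\Lambda_0}$. Let $\varphi_\nu$ be its Taylor polynomial of degree $\nu-1$ at $u=0$; the case $\nu=2$ is the harmonic model. By smoothness,
$$|\varphi(u)-\varphi_\nu(u)|\le C_\nu\max_\rho|u(\rho)|^\nu\qquad\text{for }\max_\rho|u(\rho)|\le\delta_0.$$
The constant $C_\nu$ concerns one fixed function on a compact set and can be bounded before the simulation. With $C_0,\kappa$ taken for $\mathfrak m=a_0/3$, set
$$F^{\rm MM}_\ell=O\varphi_\nu(u),\qquad\eta^{\rm MM}_{\ell,i}=C_\nu d_\ell^\nu+2C_0e^{-\kappa r_0}\tag{3.3}$$
for crystalline atoms. For all other atoms set $F^{\rm MM}_\ell=0$ and $\eta^{\rm MM}_{\ell,i}=g_*\sum_{k,m}|(\partial_{\ell,i}H)_{km}|$.

**Lemma 3.1.** *For every configuration, $|F_{\ell,i}-F^{\rm MM}_{\ell,i}|\le\eta^{\rm MM}_{\ell,i}$.*

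*Proof.* For non-crystalline atoms, use (2.2) and $\|g(H)\|\le g_*$.

For a crystalline atom, compare the whole system with the isolated system $\iota(\Lambda_0)$. They have the same atoms within distance $r_0+R_{\rm c}$ of $y(\ell)$, hence the same $F_\ell^{r_0}$ and $\eta_\ell^{r_0}$. These atoms satisfy (2.3) with $\mathfrak m=a_0/3$. Applying Theorem 3.1 to both systems shows that their forces on $\ell$ differ by at most $2C_0e^{-\kappa r_0}$ in each component. By isometry invariance, the force in the isolated system is $O\varphi(u)$. The Taylor estimate completes the proof. $\square$

### 3.3 A sampling strategy for the thermostat

Let $U$ be uniform on $[0,1)$. Let $L$ be independent of $U$, with density $\sqrt{2/\pi}\,l^2e^{-l^2/2}$ on $(0,\infty)$; this is the length of a standard Gaussian vector in $\mathbb R^3$. Define the *random rounding*
$$\mathsf R(x):=2L\Big(\Big\lfloor\frac x{2L}+U\Big\rfloor-U+\frac12\Big),\qquad x\in\mathbb R.\tag{3.4}$$
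It is a nondecreasing step function that maps each cell of a random grid to its midpoint. The construction is due to Wilson [20]. We include the proof of the two properties we need.

**Lemma 3.2.** *For fixed $x\in\mathbb R$ and $a\ge0$, the variable $\mathsf R(x)-x$ is standard normal, and*
$$\mathbb P\big(\mathsf R(x-a)\ne\mathsf R(x+a)\big)=\operatorname{erf}(a/\sqrt2).$$

*Proof.* Given $L$, the fractional part of $x/(2L)+U$ is uniform, so $\mathsf R(x)-x$ is uniform on $(-L,L]$. Its unconditional density at $z$ is
$$\int_{|z|}^\infty\frac1{2l}\sqrt{2/\pi}\;l^2e^{-l^2/2}\,dl=\frac{e^{-z^2/2}}{\sqrt{2\pi}}.$$
Given $L$, the values at $x\pm a$ differ with probability $\min(1,a/L)$. Integrating by parts,
$$\mathbb E\min(1,a/L)=\sqrt{2/\pi}\,\Big(\int_0^al^2e^{-l^2/2}dl+ae^{-a^2/2}\Big)=\sqrt{2/\pi}\int_0^ae^{-l^2/2}dl.\qquad\square$$

For a box $B$ with half-widths $\eta_1,\dots,\eta_d$, we define
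$$q(B):=1-\prod_{i=1}^d\operatorname{erfc}(\tau\eta_i/\sqrt2)\le\sqrt{2/\pi}\;\tau\sum_{i=1}^d\eta_i.\tag{3.5}$$
By Lemma 3.2, $q(B)$ is the probability that componentwise rounding, with $d$ independent grids, is not constant on $\tau B$.

## 4 Adaptive QM/MM algorithm

Let $B^0_\ell(y)$ be the box with centre $F_\ell^{\rm MM}$ and half-widths $\eta^{\rm MM}_{\ell,i}$. For $j\ge1$, put $r_j=2^jR_{\rm c}$ and
$$B^j_\ell(y):=B^{j-1}_\ell(y)\cap\prod_{i=1}^d\big[F^{r_j}_{\ell,i}-\eta^{r_j}_{\ell,i},\,F^{r_j}_{\ell,i}+\eta^{r_j}_{\ell,i}\big].\tag{4.1}$$
These boxes are nested and contain $F_\ell(y)$. They reduce to this point once the cluster contains all atoms. Each time step runs the loop
$$\text{Solve}\ \to\ \text{Estimate}\ \to\ \text{Mark}\ \to\ \text{Refine}$$
until no atom is marked.

**Algorithm 1 (Adaptive QM/MM dynamics).** For $n=0,1,2,\dots$:

1. *Solve and estimate.* Compute $B^0_\ell(y_n)$ for all atoms. Draw fresh independent copies $\mathsf R_{n,\ell,i}$ of (3.4), and let $\mathsf R_{n,\ell}$ act on $\mathbb R^d$ componentwise. Set $j=0$.
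2. *Mark.* Among the atoms for which $B^j_\ell(y_n)$ has been computed, let $\mathcal M^j_n$ consist of those for which $\mathsf R_{n,\ell}$ is not constant on $\tau B^j_\ell(y_n)$. If $\mathcal M^j_n$ is empty, go to Step 4.
3. *Refine.* Compute $B^{j+1}_\ell(y_n)$ for $\ell\in\mathcal M_n^j$. Increase $j$ by one and go to Step 2.
4. *Update and coarsen.* Let $z_n(\ell)$ be the constant value of $\mathsf R_{n,\ell}$ on $\tau$ times the last box computed for atom $\ell$. Set
$$p_{n+1}=\lambda p_n+\sigma z_n,\qquad y_{n+1}=y_n+\Delta t\,p_{n+1},$$
and return all atoms to the MM model.

By monotonicity, the test in Step 2 involves only the endpoints of each side of the box. The QM region at step $n$ is $\Lambda^{\rm QM}_n:=\mathcal M_n^0$. We write $\mathcal F_n$ for the information available before the grids of step $n$ are drawn.

**Theorem 4.1 (Exactness).** *For every $N$ and every initial state, each step of Algorithm 1 terminates. The output satisfies (2.4) for all $n$, with the full tight binding force $F$ and with independent standard Gaussian vectors $\xi_n$. In particular, it has law $P$ for every $n_*$.*

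*Given $\mathcal F_n$, the atoms are marked independently, and*
$$\mathbb P(\ell\in\mathcal M^j_n\mid\mathcal F_n)=q\big(B^j_\ell(y_n)\big).\tag{4.2}$$
*The same holds if $B_\ell^0$ is any $\mathcal F_n$-measurable box containing $F_\ell(y_n)$. For given grids, the trajectory does not depend on this choice.*

*Proof.* A one-point box is never marked, so each step terminates. The last box computed for atom $\ell$ contains $F_\ell(y_n)$. Hence
$$z_n(\ell)=\mathsf R_{n,\ell}\big(\tau F_\ell(y_n)\big),$$
whichever boxes were used.

Define $\xi_n:=z_n-\tau F(y_n)$. Since $\sigma\tau=\theta$, the update in Step 4 is (2.4). The vector $F(y_n)$ is $\mathcal F_n$-measurable, and the $dN$ grids are independent of each other and of $\mathcal F_n$. By Lemma 3.2, $\xi_n$ is standard Gaussian conditionally on $\mathcal F_n$. It is also $\mathcal F_{n+1}$-measurable, so the $\xi_n$ are independent.

All boxes $B^j_\ell(y_n)$, computed or not, are $\mathcal F_n$-measurable and nested. Thus $\ell\in\mathcal M^j_n$ if and only if $\mathsf R_{n,\ell}$ is not constant on $\tau B^j_\ell(y_n)$. This event involves only the grids of atom $\ell$, and it has conditional probability (4.2). $\square$

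Every statistic of the trajectory therefore agrees with that of the full QM simulation. This includes stationary averages, diffusion coefficients and rates of rare events, whenever they exist. The MM model affects only the cost.

**Theorem 4.2 (Cost).** *Suppose $y_n$ satisfies (2.3), and put $q_\ell=q(B^0_\ell(y_n))$. The work $\mathcal W_n$ spent on cluster calculations in step $n$ satisfies*
$$\mathbb E[\mathcal W_n\mid\mathcal F_n]\le C\sum_{\ell:\,q_\ell>0}q_\ell\,\log^{3d}(2+\tau/q_\ell),\tag{4.3}$$
*where $C$ depends only on the tight binding model and $\mathfrak m$. For the MM model of Section 3.2, with $N_{\rm def}$ non-crystalline atoms,*
$$\mathbb E[\#\Lambda^{\rm QM}_n\mid\mathcal F_n]=\sum_\ell q_\ell\le N_{\rm def}+d\sqrt{2/\pi}\;\tau\sum_{\ell\text{ crystalline}}\big(C_\nu d_\ell^\nu+2C_0e^{-\kappa r_0}\big).\tag{4.4}$$

*Proof.* Estimate (4.4) follows from (4.2), (3.5) and (3.3).

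For (4.3), fix $\ell$ with $q_\ell>0$ and put $r_*=\kappa^{-1}\log(2+\tau/q_\ell)$. The calculation at level $j$ costs at most $Cr_j^{3d}$ and is performed with probability $q(B_\ell^{j-1})\le q_\ell$. For $j\ge2$, Theorem 3.1(ii) also gives
$$q(B_\ell^{j-1})\le C\tau e^{-\kappa r_{j-1}}\le Cq_\ell\,e^{-\kappa(r_{j-1}-r_*)}.$$
The first level and the levels with $r_{j-1}\le2r_*$ contribute a geometric sum bounded by $Cq_\ell(1+r_*)^{3d}$. The remaining levels contribute at most $Cq_\ell\sum_{j\ge2}r_j^{3d}e^{-\kappa r_{j-1}/2}\le Cq_\ell$. Summing over $\ell$ proves (4.3). $\square$

The remaining work is $O(N)$ per step with the usual cell lists. So the exact dynamics is obtained at linear expected cost, although every force depends on every atom.

**Remark 4.1.** The two terms in (4.4) count the defect atoms, wherever they have moved, and a fraction of the bulk. Free surfaces count as defects unless templates for them are added. We do not prove that the material remains crystalline. If it melts, the cost rises and the trajectory stays exact.

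For a sense of scale, take silicon masses, $T=300$ K, $\Delta t=1$ fs and $\gamma=1\ {\rm ps}^{-1}$. Then $\tau\approx2.6$ Å/eV. Error bars of $10$ meV/Å mark about $6\%$ of the atoms, and error bars of $1$ meV/Å mark about $0.6\%$.

**Remark 4.2.** Both proofs treat one atom at a time, so masses and friction may vary from atom to atom. By (4.3), the cost of an atom that is always marked grows only polylogarithmically as its friction tends to zero. The dynamics in a defect core can thus be made almost Newtonian.

**Remark 4.3.** Suppose $B^0_\ell(y)$ is only a heuristic error bar, for example from a machine-learned potential, and may miss $F_\ell(y)$. Define $B_\ell^j$ by projecting the intersection of the first $j$ cluster boxes onto $B^0_\ell$. The proof of Theorem 4.1 shows that the algorithm then simulates exactly the projected force. By Proposition 2.1, its relative entropy with respect to $P$ is
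$$\frac{\tau^2}2\sum_{n<n_*}\sum_\ell\mathbb E\,\operatorname{dist}\big(F_\ell(y_n),B^0_\ell(y_n)\big)^2.$$
Only the excess over the error bar contributes.

## 5 Optimality

We now compare Algorithm 1 with all other ways of using the QM model as a black box. A competitor may keep earlier results, evaluate forces away from the trajectory, look ahead, or discard and repeat steps.

### 5.1 Exact methods

A *hierarchy* is a family of boxes $B^0_\ell(y)\supset B^1_\ell(y)\supset\cdots$, Borel in $y$, which for each $(\ell,y)$ reduce to a point $F_\ell(y)$ at some finite level. The boxes (4.1) are an example.

A *method* is a measurable randomised procedure that is given the parameters of (2.4), the initial state, $n_*$ and the functions $B^0_\ell$. It makes finitely many *calls* $(\ell,y,j)$, each chosen using all earlier answers, and receives $B^1_\ell(y),\dots,B^j_\ell(y)$ in reply. Finally it outputs a trajectory. The method is *exact* if, for every hierarchy with the given $B^0$, its output has the law of (2.4) with the force of that hierarchy. The proof of Theorem 4.1 shows that Algorithm 1 is exact in this sense.

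Let $K_j$ be the number of distinct pairs $(\ell,y)$ at which a call of level at least $j$ is made. Thus $K_1$ is the total size of the QM regions over the simulation.

**Theorem 5.1 (Instance optimality).** *For every exact method, every hierarchy and every $j\ge1$,*
$$\mathbb EK_j\ge\sum_{n<n_*}\sum_{\ell=1}^N\mathbb E_P\,q\big(B^{j-1}_\ell(y_n)\big).\tag{5.1}$$
*Algorithm 1 attains equality for all $j$ simultaneously. If a call of level $j$ costs $c_j\propto r_j^{3d}$, the expected cost of its calls is at most $(1-2^{-3d})^{-1}$ times that of any exact method.*

*Proof.* Fix $\ell$, $j$ and a Borel set $A\subset\mathbb R^{dN}$. Let $c(y)$ be the centre of $B^{j-1}_\ell(y)$, and let $\eta_i(y)$ be its half-widths.

For $s\in\{\pm1\}^d$, define a modified hierarchy as follows. For $y\in A$, replace the boxes of atom $\ell$ at all levels $\ge j$ by the single vertex $(c_i(y)+s_i\eta_i(y))_i$. Leave everything else unchanged. Let $P^s$ be the law of (2.4) with the modified force.

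For a trajectory, let $n_A$ be the first $n<n_*$ with $y_n\in A$, and let $n_A=\infty$ if there is none. When $n_A<\infty$, put
$$z=\sigma^{-1}\big(p_{n_A+1}(\ell)-\lambda p_{n_A}(\ell)-\theta c(y_{n_A})\big),$$
and define the events
$$G_s=\{n_A<\infty,\ s_iz_i<0\text{ for all }i\}.$$
The laws $P$ and $P^s$ agree up to time $n_A$. Under $P^s$, conditionally on the trajectory up to that time, the $z_i$ are independent normal variables with means $\tau s_i\eta_i(y_{n_A})$ and variance one. Therefore
$$P^s(G_s)=2^{-d}\,\mathbb E_P\Big[1-q\big(B_\ell^{j-1}(y_{n_A})\big);\ n_A<\infty\Big].\tag{5.2}$$

Let $\mathcal C_A$ be the event that the method, run on the original hierarchy, makes a call of level at least $j$ at some $(\ell,y)$ with $y\in A$. Outside $\mathcal C_A$, a run with the same random input on the modified hierarchy receives the same answers and produces the same output. Exactness for the modified hierarchy gives
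$$\mathbb P(\mathcal C_A^c\cap\{\text{output}\in G_s\})\le P^s(G_s).$$
For the original hierarchy the output has law $P$, under which the $2^d$ events $G_s$ partition $\{n_A<\infty\}$ up to a null set. Summing over $s$ and using (5.2), we obtain
$$\mathbb P(\mathcal C_A)\ge\mathbb E_P\Big[q\big(B_\ell^{j-1}(y_{n_A})\big);\ n_A<\infty\Big].$$

Now sum over $\ell$ and over the cubes $A$ of a partition of $\mathbb R^{dN}$ with side $\delta$. The left side is at most $\mathbb EK_j$. The right side becomes the sum in (5.1), restricted to those $n$ for which $y_n$ lies in a cube not visited before. The points $y_0,\dots,y_{n_*-1}$ are almost surely distinct, because each transition has a density. Letting $\delta\to0$ proves (5.1) by dominated convergence.

Equality for Algorithm 1 follows from (4.2). The cost of its calls is $\sum_jc_jK_j$. Any method pays at least for the highest level it calls at each pair, that is, at least $\sum_j(c_j-c_{j-1})K_j$ with $c_0=0$. Since $c_j-c_{j-1}\ge(1-2^{-3d})c_j$, the last claim follows. $\square$

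### 5.2 Inexact methods

One might hope to do much better by tolerating a small error, or by using the fact that QM forces derive from a smooth energy. Neither helps in the worst case.

Let $F^{\rm MM}=-\nabla E^{\rm MM}$ with $E^{\rm MM}$ smooth, and fix $\eta>0$. Let $\mathscr C_\eta$ be the class of forces
$$F=-\nabla\Big(E^{\rm MM}(y)+\sum_\ell v_\ell(y(\ell))\Big),\qquad v_\ell\in C^\infty(\mathbb R^d),\quad|\partial_iv_\ell|\le\eta.$$
A call $(\ell,y)$ now returns $F_\ell(y)$ exactly. Put
$$M=Nn_*,\qquad q_\eta=1-\operatorname{erfc}(\tau\eta/\sqrt2)^d.$$
For every $F\in\mathscr C_\eta$, Algorithm 1 with $B^0_\ell=F_\ell^{\rm MM}+[-\eta,\eta]^d$ is exact and makes $q_\eta M$ calls on average.

**Theorem 5.2.** *Suppose that, for every $F\in\mathscr C_\eta$, the output of a method is within total variation distance $\epsilon$ of the law of (2.4). Then there is $F\in\mathscr C_\eta$ for which, with probability at least $\frac34-\epsilon$, the method makes at least*
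$$q_\eta M-7\sqrt{2^dM}$$
*calls.*

*Proof.* We hide independent signs in small cells, in the manner of Assouad's lemma, and test whether the output is correlated with them. Write $\beta=\sqrt{2^dM}$, and choose $0<\eta'<\eta$ with $(q_\eta-q_{\eta'})M\le\beta$.

*Step 1: a family of energies.* Let $Q=[-\frac12,\frac12)^d$ and $\alpha=1/(200\,dM)$. Choose a smooth $1$-periodic function $w$ with $|w'|\le1$, such that $|w'|=1$ at $0$ and on a fraction at least $1-\alpha$ of each period. Choose a smooth $\chi:\mathbb R^d\to[0,1]$, compactly supported in the interior of $Q$ and equal to $1$ on $(1-\alpha)Q$. For $s\in\{\pm1\}^d$ put
$$w_s(x)=\frac{\eta'}m\,\chi(x)\sum_{i=1}^ds_i\,w(mx_i).$$
Fix the integer $m$ so large that $|\partial_iw_s|\le\eta$ everywhere.

Let $Q'$ be the set of interior points of $(1-\alpha)Q$ at which $|w'(mx_i)|=1$ for all $i$. Then $0\in Q'$, the volume of $Q'$ is at least $1-2d\alpha$, and
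$$\partial_iw_s(x)=\eta's_i\,w'(mx_i)\qquad\text{on }Q'.$$

For each atom $\ell$, tile $\mathbb R^d$ by the cells $y_0(\ell)+\delta(c+Q)$, $c\in\mathbb Z^d$. Given signs $s(\ell,c)\in\{\pm1\}^d$, define
$$v_\ell\big(y_0(\ell)+\delta(c+x)\big)=-\delta\,w_{s(\ell,c)}(x),\qquad x\in Q.$$
Every choice of signs gives a force in $\mathscr C_\eta$. A call $(\ell,y)$ depends only on the sign vector of the cell containing $y(\ell)$.

*Step 2: the true dynamics.* For a trajectory, write
$$y_n(\ell)=y_0(\ell)+\delta(c_{n\ell}+x_{n\ell}),\qquad z_{n\ell}=\sigma^{-1}\big(p_{n+1}(\ell)-\lambda p_n(\ell)-\theta F^{\rm MM}_\ell(y_n)\big),$$
with $c_{n\ell}\in\mathbb Z^d$ and $x_{n\ell}\in Q$. Call the trajectory *regular* if, for $n<n_*$,

- all $x_{n\ell}$ lie in $Q'$;
- no atom visits a cell twice;
- no component of any $z_{n\ell}$ vanishes.

Under (2.4), for $n\ge1$ and given the past, $y_n(\ell)$ is Gaussian with covariance $(\sigma\Delta t)^2I$. It lies in a given cell with probability at most $(\delta/\sigma\Delta t)^d$. By Poisson summation, the density of $x_{n\ell}$ tends to $1$ on $Q$ as $\delta\to0$, uniformly in the mean. Since $2d\alpha M=1/100$, we can fix $\delta$ so that the trajectory is regular with probability at least $35/36$, for every choice of signs.

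Let $X_{n\ell}$ be the indicator of the event
$$s_i(\ell,c_{n\ell})\;w'(mx_{n\ell,i})\;z_{n\ell,i}<0\qquad\text{for all }i.$$
Given the trajectory up to step $n$, the $X_{n\ell}$ are independent. If $x_{n\ell}\in Q'$, then $X_{n\ell}$ has conditional mean $2^{-d}(1-q_{\eta'})$. Hence
$$\sum_{n,\ell}\mathbf 1_{\{x_{n\ell}\in Q'\}}\big(2^dX_{n\ell}-(1-q_{\eta'})\big)$$
is a sum of martingale differences, with variance at most $2^dM=\beta^2$. By Chebyshev's inequality, with probability at least $\frac{35}{36}-\frac19=\frac{31}{36}$ the trajectory is regular and
$$2^d\sum_{n,\ell}X_{n\ell}\le(1-q_{\eta'})M+3\beta.\tag{5.3}$$
For every choice of signs, the output of the method has these two properties with probability at least $\frac{31}{36}-\epsilon$.

*Step 3: the method.* Choose all signs independently and uniformly. Condition on the random input of the method, on its calls, and on the signs of the cells it has probed. This determines the output and the number $K$ of calls. The unprobed signs remain independent and uniform.

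If the output is regular, at least $M-K$ of its atom-steps lie in distinct unprobed cells. The corresponding $X_{n\ell}$ are conditionally independent with mean $2^{-d}$. By Chebyshev's inequality again, the probability that the output is regular and violates
$$2^d\sum_{n,\ell}X_{n\ell}\ge M-K-3\beta\tag{5.4}$$
is at most $1/9$.

Thus (5.3) and (5.4) both hold with probability at least $\frac{31}{36}-\frac19-\epsilon=\frac34-\epsilon$. On this event,
$$K\ge q_{\eta'}M-6\beta\ge q_\eta M-7\beta.$$
The probability bound holds on average over the signs, and hence for at least one choice of them. $\square$

For small $\tau\eta$, the term $7\sqrt{2^dM}$ is of lower order as soon as $(\tau\eta)^2M\gg1$. By Proposition 2.1, this is also the regime in which force errors of size $\eta$ become visible in the trajectory. A conventional scheme then needs the QM model at nearly all $M$ atom-steps. Algorithm 1 needs it at a fraction $q_\eta\approx d\sqrt{2/\pi}\,\tau\eta$, and this fraction is sharp.

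**Remark 5.1.** Both lower bounds treat the error bars as the only quantitative knowledge of the QM force. They do not cover methods that exploit bounds on its derivatives or the algebraic form of (2.1). Such knowledge can be used in Algorithm 1 to narrow $B^0_\ell$ with earlier QM results, in the spirit of learning on the fly [8], and Theorem 4.1 still applies. The lower bounds also concern the law of the whole trajectory. A single observable may be cheaper to approximate.

## 6 Conclusions

We have shown that adaptive QM/MM Langevin dynamics can be free of coupling error, for arbitrary defect motion and over arbitrarily long times. An atom is assigned to the QM model when its force error bar crosses a threshold drawn by the thermostat. The same test selects the buffer, and coarsening requires no separate rule. Among exact methods using the same error bounds, this assignment minimises the expected size of the QM region.

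Apart from the cost estimates of Theorem 4.2, Sections 4 and 5 use the tight binding model only through its force enclosures. They therefore apply to density functional theory whenever guaranteed enclosures are available. The paper contains no numerical experiments, and the practical gain will depend on how tight the MM error bars can be made. Other open questions are the optimal cost when derivative bounds are known, and the corresponding problem for dynamics without a thermostat.

## References

[1] N. Bernstein, J. R. Kermode and G. Csányi. Hybrid atomistic simulation methods for materials systems. *Rep. Prog. Phys.* 72:026501, 2009.

[2] G. Bussi and M. Parrinello. Accurate sampling using Langevin dynamics. *Phys. Rev. E* 75:056707, 2007.

[3] D. M. Ceperley and M. Dewing. The penalty method for random walks with uncertain energies. *J. Chem. Phys.* 110:9812, 1999.

[4] H. Chen, M. Liao, H. Wang, Y. Wang and L. Zhang. Adaptive QM/MM coupling for crystalline defects. arXiv:1812.00145.

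[5] H. Chen and C. Ortner. QM/MM methods for crystalline defects. Part 1: Locality of the tight binding model. arXiv:1505.05541.

[6] H. Chen and C. Ortner. QM/MM methods for crystalline defects. Part 2: Consistent energy and force-mixing. arXiv:1509.06627.

[7] J. Chen and J. Lu. Analysis of the divide-and-conquer method for electronic structure calculations. arXiv:1411.0066.

[8] G. Csányi, T. Albaret, M. C. Payne and A. De Vita. "Learn on the fly": a hybrid classical and quantum-mechanical molecular dynamics simulation. *Phys. Rev. Lett.* 93:175503, 2004.

[9] V. De Bortoli, A. Galashov, A. Gretton and A. Doucet. Accelerated diffusion models via speculative sampling. *Proc. ICML*, 2025.

[10] L. Devroye. *Non-Uniform Random Variate Generation*. Springer, 1986.

[11] A. W. Duster, C.-H. Wang, C. M. Garza, D. E. Miller and H. Lin. Adaptive quantum/molecular mechanics: what have we learned, where are we, and where do we go from here? *WIREs Comput.Mol. Sci.* 7:e1310, 2017.

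[12] J. D. Eshelby. The determination of the elastic field of an ellipsoidal inclusion, and related problems. *Proc. R. Soc. Lond. A* 241:376–396, 1957.

[13] M. Hegazy and C. T. Li. Randomized quantization with exact error distribution. *IEEE Information Theory Workshop*, 2022.

[14] F. R. Krajewski and M. Parrinello. Linear scaling electronic structure calculations and accurate statistical mechanics sampling with noisy forces. *Phys. Rev. B* 73:041105, 2006.

[15] D. Maclaurin and R. P. Adams. Firefly Monte Carlo: exact MCMC with subsets of data. *Proc. UAI*, 2014.

[16] P. Monmarché, J. Weisman, L. Lagardère and J.-P. Piquemal. Velocity jump processes: an alternative to multi-timestep methods for faster and accurate molecular dynamics simulations. *J. Chem. Phys.* 153:024101, 2020.

[17] Y. Pantazis and M. A. Katsoulakis. A relative entropy rate method for path space sensitivity analysis of stationary complex stochastic dynamics. *J. Chem. Phys.* 138:054115, 2013.

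[18] Y. Wang, H. Chen, M. Liao, C. Ortner, H. Wang and L. Zhang. A posteriori error estimates for adaptive QM/MM coupling methods. arXiv:2007.05260.

[19] Y. Wang, J. R. Kermode, C. Ortner and L. Zhang. A posteriori error estimate and adaptivity for QM/MM models of crystalline defects. arXiv:2210.04856.

[20] D. B. Wilson. Layered multishift coupling for use in perfect sampling algorithms (with a primer on CFTP). In *Monte Carlo Methods*, Fields Inst. Commun. 26, AMS, 2000.

[21] A. Ziv. Fast evaluation of elementary mathematical functions with correctly rounded last bit. *ACM Trans. Math. Software* 17:410–423, 1991.
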